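\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Heat smoothing]{On heat smoothing and $L_p$-approximation in free group and $q$-Gaussian von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the heat smoothing conjecture, for all $1<p<\infty$ and with constants independent of the number of generators, in the von Neumann algebras of free groups, of groups acting on finite-dimensional CAT(0) cube complexes, and of $q$-Gaussian variables with $|q|<1$. As an application, the associated Besov spaces are described by the rate of polynomial approximation in $L_p$.
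\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the decay in $L_p$ of a heat semigroup $P_t=e^{-t\Delta}$ on elements without low frequencies. If the spectrum of $x$ lies in $[d,\infty)$, then $\|P_tx\|_2\le e^{-dt}\|x\|_2$ by orthogonality. For the Hamming cube and $1<p<\infty$, Mendel and Naor \cite[Remark 5.5]{MN} asked whether such $x$ satisfy
\begin{equation}\label{HS}
\|P_tx\|_p\le e^{-c\,dt}\|x\|_p\qquad\text{for all }t\ge0,
\end{equation}
or at least
\begin{equation}\label{GEN}
\|\Delta x\|_p\ge c\,d\,\|x\|_p,
\end{equation}
with $c>0$ independent of $d$ and of the dimension. Inequality \eqref{HS} is known as the heat smoothing conjecture; partial results are in \cite{MN,HMO,EI1,EI2}. On the cube, Cortooms \cite{Cor} obtained \eqref{HS} for $p>2$ with $d$ replaced by $d/\log^2(2d)$. For $1<p<2$, Heilman and Ivanisvili \cite{HI} disproved both inequalities, on the cube and on the Gaussian space.

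Zhang \cite{Zha} took up the problem in the von Neumann algebras of free groups and in the $q$-Gaussian algebras. He proved \eqref{HS} for the holomorphic elements, and for free groups he proved the weaker inequality \eqref{GEN} in general. To our knowledge, \eqref{HS} for general elements has remained open in these algebras. We prove it here in the whole range $1<p<\infty$, which includes the exponents where the commutative statement is false.

To state the results we need some notation; details follow in Section~\ref{sec:prelim}. Let $\M$ be a von Neumann algebra with a trace $\tau$, generated by subspaces $\M_0,\M_1,\ldots$ on which $P_t$ acts by $P_tx=e^{-kt}x$ for $x\in\M_k$. For a group with a length function, $\M_k$ is spanned by the group elements of length $k$. For the $q$-Gaussian algebra $\Gamma_q(H)$, it is spanned by the Wick words of degree $k$. The \emph{tail spaces} are
\[
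\T^d_p:=\{x\in L_p(\M):\tau(xy)=0\text{ for all }y\in\M_k\text{ and }k<d\},\qquad d=1,2,\ldots
\]
Our results are as follows.

\medskip
(1) The main result is Theorem~\ref{thm:HS}. For the two families of algebras above it takes the following form.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $d\ge1$, $t\ge0$ and $x\in\T_p^d$.
\begin{enumerate}
\item[(i)] For a free group of arbitrary rank with its word length,
\[
\|P_tx\|_p\le\exp\Big(-\frac{p-1}{3p^2}\,dt\Big)\|x\|_p.
\]
\item[(ii)] More generally, for a group acting on a median graph of dimension at most $N$, with the length induced by the action,
\[
\|P_tx\|_p\le\exp\Big(-\frac{p-1}{3Np^2}\,dt\Big)\|x\|_p.
\]
\item[(iii)] For $\Gamma_q(H)$, where $-1<q<1$ and $H$ is any real Hilbert space,
\[
\|P_tx\|_p\le\exp\Big(-\frac{(1-|q|)(p-1)}{11p^2}\,dt\Big)\|x\|_p.
\]
\end{enumerate}
\end{theorem}

The elements of $\M_d$ show that the linear dependence on $d$ is optimal.

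\medskip
(2) Together with \cite{HI}, Theorem~\ref{thm:main} determines exactly when heat smoothing holds below $L_2$ in two scales that connect the free and the commutative situation. For right-angled Coxeter groups, large Hamming cubes are the only obstruction.

\begin{corollary}\label{cor:dichotomy}
Let $1<p<2$.
\begin{enumerate}
\item[(i)] Let $\mathcal G$ be a class of finite graphs. Then \eqref{HS} holds, with one constant $c>0$, on all tail spaces of the right-angled Coxeter groups $W_G$, $G\in\mathcal G$, if and only if the clique numbers of the graphs in $\mathcal G$ are bounded.
\item[(ii)] Let $-1\le q\le1$. Then \eqref{HS} holds on all tail spaces of $\Gamma_q(H)$, with $c>0$ independent of $H$, if and only if $|q|<1$.
\end{enumerate}
\end{corollary}

(3) In \eqref{HS} no constant is allowed in front of the exponential, so the inequality has content for arbitrarily small $t$. Multiplier estimates, as obtained in Section~\ref{sec:complex}, produce such a constant and give decay only after a time of order $1/d$. Theorem~\ref{thm:upgrade} closes this gap by comparing the dissipation of the $L_p$-norm with a modulus of smoothness. It applies to every symmetric Markov semigroup on a von Neumann algebra with a finite trace and shows that \eqref{HS} and \eqref{GEN} are equivalent, up to a change of $c$ by a factor depending only on $p$.

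\medskip
(4) In Theorem~\ref{thm:approx} we deduce Jackson and Bernstein inequalities that do not depend on the number of generators, and we identify the real interpolation spaces between $L_p$ and the domain of $\Delta$ with approximation spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Throughout, $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $L_p=L_p(\M)$ has the norm $\|x\|_p=\tau(|x|^p)^{1/p}$; see \cite{PX}. We let $p'=p/(p-1)$ and $0^0=1$. If $x=u|x|$ is the polar decomposition and $\alpha>0$, then
\[
x\pw{\alpha}:=u|x|^\alpha .
\]
For a real number $\lambda$ this means $\lambda\pw\alpha=\operatorname{sgn}(\lambda)|\lambda|^\alpha$.

\subsection*{Markov semigroups}
A \emph{symmetric Markov semigroup} is a weak$^*$ continuous semigroup $(P_t)_{t\ge0}$ of normal unital completely positive maps on $\M$ such that $\tau(xP_ty)=\tau((P_tx)y)$. For $1\le p<\infty$ it extends to a strongly continuous contraction semigroup on $L_p$, which is self-adjoint on $L_2$. We denote its generator by $-\Delta$ and the domain by $\Dom_p(\Delta)$.

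\begin{definition}
A symmetric Markov semigroup is \emph{graded} if there are self-adjoint subspaces $\M_k\subseteq\M$, $k=0,1,\ldots$, with $P_tx=e^{-kt}x$ for $x\in\M_k$, whose linear span $\Pol$ is a weak$^*$ dense unital subalgebra. For $z\in\mathbb C$ we then define $z^\Delta:\Pol\to\Pol$ by $z^\Delta x:=z^kx$ for $x\in\M_k$.
\end{definition}

By symmetry, $\tau(xy)=0$ for $x\in\M_k$, $y\in\M_l$ and $k\ne l$. The algebra $\Pol$ is dense in $L_p$ for $p<\infty$, and the tail spaces are closed and invariant under $(P_t)$.

\subsection*{Groups acting on median graphs}
In a connected graph with metric $\varrho$, the interval $[v,w]$ is the set of vertices on geodesics from $v$ to $w$. The graph is \emph{median} if $[u,v]\cap[v,w]\cap[u,w]$ is a single vertex for all $u,v,w$. Its \emph{dimension} is the supremum of the dimensions of its hypercube subgraphs. Median graphs are exactly the $1$-skeleta of CAT(0) cube complexes.

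Fix a vertex $o$, put $|v|:=\varrho(o,v)$, and write $u\le v$ if $u\in[o,v]$. We use two standard facts (see \cite{BC}).
\begin{enumerate}
\item[(M1)] Any two vertices have a greatest lower bound $v\wedge w$, namely the median of $o,v,w$, and $\varrho(v,w)=|v|+|w|-2|v\wedge w|$.
\item[(M2)] Each interval $[o,v]$ is a finite distributive lattice with rank function $|\cdot|$, and its covering pairs are edges of the graph.
\end{enumerate}

Let a discrete group $\Gamma$ act on the graph by automorphisms. We set $|g|:=\varrho(o,go)$, let $\M$ be generated by the left regular representation $\lambda$, with its canonical trace, and put
\[
\M_k:=\operatorname{span}\{\lambda(g):|g|=k\},\qquad P_t\lambda(g):=e^{-t|g|}\lambda(g).
\]
The functions $e^{-t|g|}$ are symmetric and positive definite (this also follows from \eqref{eq:schur} below), so $(P_t)$ is a graded symmetric Markov semigroup.

The Cayley graph of a free group is a tree, which is a median graph of dimension one. The right-angled Coxeter group $W_G$ is generated by involutions indexed by the vertices of $G$, subject to the relations that adjacent generators commute. Its Cayley graph is median, and the dimension is the clique number of $G$ (see \cite{Dav}). In both cases $|g|$ is the word length.

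\subsection*{$q$-Gaussian algebras}
Let $-1<q<1$ and let $H$ be a real Hilbert space. By \cite{BS}, the formula
\[
\langle e_1\otimes\cdots\otimes e_m,f_1\otimes\cdots\otimes f_m\rangle_q:=\sum_{\pi\in S_m}q^{\operatorname{inv}(\pi)}\prod_{i=1}^m\langle e_i,f_{\pi(i)}\rangle
\]
defines an inner product on $H_{\mathbb C}^{\otimes m}$ that is equivalent to the usual one. We write $H_m$ for the resulting Hilbert space, $\mathcal F:=\bigoplus_{m\ge0}H_m$ for the Fock space, and $\Pi_m$ for the projection onto $H_m$. For $\xi\in H_i$, the creation operator $\ell(\xi)\eta:=\xi\otimes\eta$ is bounded on $\mathcal F$.

The algebra $\Gamma_q(H)$ is generated by the operators $\ell(e)+\ell(e)^*$, $e\in H$, and $\tau$ is the vacuum state. By \cite{BKS}, the $q$-Ornstein--Uhlenbeck semigroup is a graded symmetric Markov semigroup, where $\M_k$ is spanned by the Wick words $W(e_1\otimes\cdots\otimes e_k)$. From the Wick formula in \cite{BKS} we only need that
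\begin{equation}\label{eq:wick}
\M_k\subseteq\operatorname{span}\{\ell(\xi)\ell(\eta)^*:\xi\in H_i,\ \eta\in H_j,\ i+j=k\}.
\end{equation}
The limiting cases $q=1$ and $q=-1$ are the Gaussian space and the Clifford algebra.

\section{Smoothness and the rate of decay}\label{sec:upgrade}

In this section, $(P_t)$ is any symmetric Markov semigroup, and no grading is needed.

\begin{theorem}\label{thm:upgrade}
Let $1<p<\infty$ and let $X\subseteq L_p$ be a closed subspace that is invariant under $(P_t)$. Then
\begin{equation}\label{eq:decay}
\|P_tx\|_p\le e^{-\omega t}\|x\|_p\qquad\text{for all }x\in X\text{ and }t\ge0
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\|P_sx\|_p\le\frac12\|x\|_p$ on $X$ for some $s>0$, and $\omega=\dfrac{p-1}{p^2s}$;
\item[(ii)] $\|\Delta x\|_p\ge\kappa\|x\|_p$ on $X\cap\Dom_p(\Delta)$ for some $\kappa>0$, and $\omega=\dfrac{(p-1)\kappa}{2p^2}$.
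\end{enumerate}
Conversely, \eqref{eq:decay} implies $\|\Delta x\|_p\ge\omega\|x\|_p$ on $X\cap\Dom_p(\Delta)$.
\end{theorem}

For the proof we measure the smoothness of $x\in L_p$ in two ways, by
\begin{align*}
a_x(t)&:=\Re\tau\big((x\pw{p-1})^*(x-P_tx)\big),\\
b_x(t)&:=\tau\big((x\pw{p/2})^*(x\pw{p/2}-P_tx\pw{p/2})\big).
\end{align*}
Up to absolute constants, $b_x(t)^{1/2}$ is the $K$-functional of $x\pw{p/2}$ at $\sqrt t$ for $L_2$ and the seminorm $\|\Delta^{1/2}\cdot\|_2$. For $x\in\Dom_p(\Delta)$ we let
\[
\E_p(x):=\lim_{t\downarrow0}\frac{a_x(t)}t=\Re\tau\big((x\pw{p-1})^*\Delta x\big).
\]

\begin{proposition}\label{prop:smooth}
For $1<p<\infty$, $x\in L_p$ and $t\ge0$,
\begin{equation}\label{eq:ab}
\frac{4(p-1)}{p^2}\,b_x(t)\le a_x(t)\le2\,b_x(t).
\end{equation}
If $x\in\Dom_p(\Delta)$, then
\begin{equation}\label{eq:aE}
a_x(t)\le\frac{p^2}{2(p-1)}\,t\,\E_p(x).
\end{equation}
\end{proposition}

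\begin{remark}
The left-hand side of \eqref{eq:ab} is the Stroock--Varopoulos inequality \cite{Var}, which was applied to tail spaces in \cite{HMO}. The right-hand side lets us return from $x\pw{p/2}$ to $x$ at a positive time.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
(a) Let $x=\sum_i\lambda_ie_i$ be self-adjoint with finite spectrum and spectral projections $e_i$. The numbers $\nu_{ij}:=\tau(e_iP_te_j)$ are nonnegative and symmetric, and $\sum_j\nu_{ij}=\tau(e_i)$. Hence, for real functions $\varphi$ and $\psi$,
\[
\tau\big(\varphi(x)(\psi(x)-P_t\psi(x))\big)=\frac12\sum_{i,j}\nu_{ij}\big(\varphi(\lambda_i)-\varphi(\lambda_j)\big)\big(\psi(\lambda_i)-\psi(\lambda_j)\big),
\]
and \eqref{eq:ab} follows from Lemma~\ref{lem:scalar}.

If $x\in L_p$ is self-adjoint, choose simple real functions $f_n$ with $|f_n(\lambda)|\le|\lambda|$ and $f_n(\lambda)\to\lambda$. By dominated convergence for the spectral distribution of $x$, we have $f_n(x)\pw\alpha\to x\pw\alpha$ in $L_{p/\alpha}$ for $\alpha=1,\,p-1,\,p/2$. So \eqref{eq:ab} passes to the limit.

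(b) For a general $x\in L_p$ we use the symmetric Markov semigroup $\mathrm{id}\otimes P_t$ on $M_2(\M)$, with the normalized trace, and the self-adjoint element
\[
\tilde x:=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad\text{for which}\qquad
\tilde x\pw\alpha=\begin{pmatrix}0&x\pw\alpha\\(x\pw\alpha)^*&0\end{pmatrix}.
\]
Since $a_{\tilde x}=a_x$ and $b_{\tilde x}=b_x$, step (a) gives \eqref{eq:ab}.

(c) By the spectral theorem, $b_x(t)=\int(1-e^{-t\lambda})\,d\mu(\lambda)$ for a finite positive measure $\mu$ on $[0,\infty)$, so $b_x(t)/t$ is nonincreasing. For $0<h\le t$ we get
\[
\frac{a_x(t)}t\le\frac{2b_x(t)}t\le\frac{2b_x(h)}h\le\frac{p^2}{2(p-1)}\,\frac{a_x(h)}h,
\]
and $h\downarrow0$ yields \eqref{eq:aE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upgrade}]
(a) We first show that
\begin{equation}\label{eq:accretive}
\E_p(x)\ge\omega\|x\|_p^p\qquad\text{for }x\in X\cap\Dom_p(\Delta).
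\end{equation}
Let $\|x\|_p=1$ and $y:=x\pw{p-1}$, so that $\|y\|_{p'}=\tau(y^*x)=1$. In case (i), \eqref{eq:aE} gives
\[
\frac12\ge\Re\tau(y^*P_sx)=1-a_x(s)\ge1-\frac{p^2s}{2(p-1)}\,\E_p(x),
\]
which is \eqref{eq:accretive}. In case (ii), put $s:=4/\kappa$ and $x_s:=s^{-1}\int_0^sP_tx\,dt$. Then $x_s\in X\cap\Dom_p(\Delta)$ and $\Delta x_s=(x-P_sx)/s$, so that $\|x_s\|_p\le2/(\kappa s)=1/2$. Therefore
\[
\frac12\ge\Re\tau(y^*x_s)=1-\frac1s\int_0^sa_x(t)\,dt\ge1-\frac{p^2s}{4(p-1)}\,\E_p(x),
\]
and \eqref{eq:accretive} follows again.

(b) Let $x\in X\cap\Dom_p(\Delta)$. The function $n(t):=\|P_tx\|_p$ is Lipschitz and nonincreasing. If $t>0$ and $n(t)>0$, we test $P_{t-h}x$ against the unit vector $n(t)^{1-p}(P_tx)\pw{p-1}$ of $L_{p'}$ and obtain, as $h\downarrow0$,
\[
n(t-h)\ge n(t)+h\,n(t)^{1-p}\E_p(P_tx)+o(h)\ge(1+\omega h)\,n(t)+o(h).
\]
Thus $n'\le-\omega n$ almost everywhere, which gives \eqref{eq:decay} for this $x$. Such elements are dense in $X$.

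(c) For the converse, combine \eqref{eq:decay} with $\|x\|_p-\|P_tx\|_p\le t\|\Delta x\|_p$ and let $t\downarrow0$.
\end{proof}

\section{The operators $z^\Delta$ in the unit disc}\label{sec:complex}

To verify assumption (i) of Theorem~\ref{thm:upgrade} we continue the semigroup to complex times.

\begin{definition}\label{def:type}
Let $K\ge1$ and $N\in\{1,2,\ldots\}$. A graded symmetric Markov semigroup is of \emph{type} $(K,N)$ if
\begin{equation}\label{eq:type}
\|z^\Delta x\|_\infty\le K\Big(\frac{|1-z|}{1-|z|}\Big)^N\|x\|_\infty\qquad\text{for }x\in\Pol\text{ and }|z|<1.
\end{equation}
\end{definition}

In this case $z^\Delta$ extends to every $L_p$ with the same bound. Indeed, $\tau((z^\Delta x)y)=\tau(x\,z^\Delta y)$ on $\Pol$, so Kaplansky's density theorem gives the bound on $L_1$. By the same identity, the extension to $L_1$ agrees on $\M$ with its own adjoint, and we can interpolate. Below we also use that
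\begin{equation}\label{eq:ratio}
1\le\frac{|1-z^2|}{1-|z|^2}\le\frac{|1-z|}{1-|z|}\qquad\text{for }|z|<1.
\end{equation}

\subsection*{Median graphs}
For trees the next estimate is classical; see \cite{PS,HSS}. For cube complexes, estimates of this kind are due to Guentner and Higson \cite{GH}, Mizuta \cite{Miz} and Vergara \cite{Ver}. We include a short proof that gives $K=1$.

\begin{proposition}\label{prop:median}
For a group acting on a median graph of dimension at most $N$, the semigroup is of type $(1,N)$.
\end{proposition}

\begin{proof}
Let $c(u)$ be the number of lower covers of the vertex $u$. In the distributive lattice $[o,u]$ these generate a Boolean interval of rank $c(u)$. By (M2) this interval spans a hypercube, so $c(u)\le N$. For a vertex $v$ and $|z|<1$, define a finitely supported function on the vertices by
\[
\alpha_v(u):=\chi_{\{u\le v\}}\,z^{|v|-|u|}\big(\sqrt{1-z^2}\big)^{c(u)},
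\]
with the principal square root. By (M1) and Lemma~\ref{lem:lattice}, applied to $[o,v\wedge w]$ and $r=z^2$,
\begin{equation}\label{eq:schur}
\sum_u\alpha_v(u)\alpha_w(u)=z^{\varrho(v,w)}\sum_{u\le v\wedge w}z^{2(|v\wedge w|-|u|)}(1-z^2)^{c(u)}=z^{\varrho(v,w)}.
\end{equation}
The same lemma with $r=|z|^2$, together with \eqref{eq:ratio}, gives
\[
\|\alpha_v\|_{\ell_2}^2\le\Big(\frac{|1-z^2|}{1-|z|^2}\Big)^N\sum_{u\le v}|z|^{2(|v|-|u|)}(1-|z|^2)^{c(u)}\le\Big(\frac{|1-z|}{1-|z|}\Big)^N.
\]
Since $|h^{-1}g|=\varrho(go,ho)$, the kernel $z^{|h^{-1}g|}$ is the inner product of $\alpha_{go}$ and $\overline{\alpha_{ho}}$. A function $\varphi$ on $\Gamma$ with $\varphi(h^{-1}g)=\langle\xi_g,\eta_h\rangle$ defines a multiplier $\lambda(g)\mapsto\varphi(g)\lambda(g)$ of norm at most $\sup_g\|\xi_g\|\sup_h\|\eta_h\|$ (see \cite{BF}). This proves \eqref{eq:type}.
\end{proof}

\subsection*{$q$-Gaussian algebras}
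For $|q|<1$ let
\[
C_q:=\prod_{j=1}^\infty(1-|q|^j)^{-1}\qquad\text{and}\qquad K_q:=C_q^2\sum_{k=1}^\infty k\,|q|^{k(k-1)/2}.
\]

\begin{proposition}\label{prop:q}
For every real Hilbert space $H$, the $q$-Ornstein--Uhlenbeck semigroup on $\Gamma_q(H)$ is of type $(K_q,1)$. Moreover,
\begin{equation}\label{eq:Kq}
\log K_q\le\Big(\frac{\pi^2}3+2\Big)\frac{|q|}{1-|q|}.
\end{equation}
\end{proposition}

\begin{remark}
The bound \eqref{eq:U} below is Bo\.zejko's \cite{Boz}, and step (c) follows the construction of Haagerup and M\"oller \cite{HM} for free products. Inclusion--exclusion formulas related to step (b) were used by Avsec \cite{Avs} and Wasilewski \cite{Was} to bound the projections onto $\M_k$ polynomially in $k$. For our purpose it is essential that the maps $\Lambda_n$ of step (b) are bounded uniformly in $n$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:q}]
(a) \emph{Concatenation.} Let $U_{i,k}:H_i\otimes H_k\to H_{i+k}$ be the concatenation map and let $m=i+k$. Sorting the permutations in the definition of $\langle\cdot,\cdot\rangle_q$ by the set $J$ that they map to the last $k$ places, we find
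\begin{equation}\label{eq:adjoint}
U_{i,k}^*(e_1\otimes\cdots\otimes e_m)=\sum_{J\subseteq\{1,\ldots,m\},\,|J|=k}q^{\iota(J)}\,e_{J^c}\otimes e_J .
\end{equation}
Here $e_J$ is the tensor product of the $e_a$, $a\in J$, in increasing order, and $\iota(J)$ counts the pairs $a<b$ with $a\in J$ and $b\notin J$.

The operator $U_{i,k}U_{i,k}^*$ is self-adjoint on $H_m$, so its norm is its spectral radius. This is at most its norm for the usual inner product, in which permutations of the factors are isometries. Hence
\begin{equation}\label{eq:U}
\|U_{i,k}\|^2\le\sum_{|J|=k}|q|^{\iota(J)}=\prod_{j=1}^k\frac{1-|q|^{i+j}}{1-|q|^j}\le C_q .
\end{equation}
Let $V_k:=\bigoplus_{i\ge0}U_{i,k}:\mathcal F\otimes H_k\to\mathcal F$, and let $R_k$ be the unitary operator on $H_k$ that reverses the order of the factors. For $x\in B(\mathcal F)$ put
\[
\sigma_k(x):=V_k(x\otimes1)V_k^*\qquad\text{and}\qquad\rho_k(x):=V_k(x\otimes R_k)V_k^* .
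\]
Both maps have norm at most $C_q$, and $\sigma_0=\rho_0=\mathrm{id}$. Because $\ell(\xi)V_k=V_k(\ell(\xi)\otimes1)$, each of these maps $\Phi$ satisfies
\begin{equation}\label{eq:module}
\Phi\big(\ell(\xi)\,x\,\ell(\eta)^*\big)=\ell(\xi)\,\Phi(x)\,\ell(\eta)^* .
\end{equation}

(b) \emph{The maps $\Lambda_n$.} Let $c_k:=(-1)^kq^{k(k-1)/2}$. The first identity of Lemma~\ref{lem:euler} says that
\begin{equation}\label{eq:E1}
\sum_{k=0}^\infty c_k\rho_k(1)=\Pi_0 .
\end{equation}
Concatenation is associative, so $V_j(V_k\otimes1)=V_{k+j}(1\otimes U_{k,j})$ and
\[
\sigma_j\rho_k(x)=V_{k+j}\big(x\otimes U_{k,j}(R_k\otimes1)U_{k,j}^*\big)V_{k+j}^* .
\]
Thus the second identity of Lemma~\ref{lem:euler} gives
\begin{equation}\label{eq:E2}
\sum_{j+k=m}c_k\,\sigma_j\rho_k=0\qquad\text{for }m\ge1.
\end{equation}
We set $\Lambda_n:=\mathrm{id}$ for integers $n\le0$ and
\[
\Lambda_n:=\mathrm{id}-\sum_{j=0}^{n-1}\sum_{k=0}^\infty c_k\,\sigma_j\rho_k\qquad\text{for }n\ge1.
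\]
By \eqref{eq:E2}, the terms with $j+k<n$ add up to the identity, so that
\[
\Lambda_n=-\sum_{0\le j<n\le j+k}c_k\,\sigma_j\rho_k\qquad\text{for }n\ge1.
\]
For each $k$ at most $k$ values of $j$ occur. Consequently,
\begin{equation}\label{eq:Lambda-norm}
\|\Lambda_n\|\le K_q\qquad\text{for all }n\in\mathbb Z.
\end{equation}
On the other hand, $\sigma_j(\Pi_0)=\Pi_j$, so \eqref{eq:E1} implies $\Lambda_n(1)=1-\sum_{0\le j<n}\Pi_j$. With \eqref{eq:module} we arrive at
\begin{equation}\label{eq:Lambda}
\Lambda_n\big(\ell(\xi)\ell(\eta)^*\big)=\sum_{l\ge\max\{n,0\}}\ell(\xi)\Pi_l\ell(\eta)^*\qquad\text{for all }n\in\mathbb Z,
\end{equation}
where the series converges strongly.

(c) \emph{A formula for $z^\Delta$.} Let $|z|<1$ and
\[
D_n:=\sum_{m\ge\max\{n,0\}}z^{m-n}\Pi_m\qquad\text{for }n\in\mathbb Z.
\]
Then $\sum_nD_n^*D_n=\sum_nD_nD_n^*=(1-|z|^2)^{-1}$. By \eqref{eq:Lambda-norm} and the Cauchy--Schwarz inequality, the series
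\[
\Theta_z(x):=(1-z^2)\sum_{n\in\mathbb Z}D_n\Lambda_n(x)D_n
\]
converges in the weak operator topology for every $x\in B(\mathcal F)$, and
\[
\|\Theta_z(x)\|\le K_q\,\frac{|1-z^2|}{1-|z|^2}\,\|x\| .
\]
Now let $x=\ell(\xi)\ell(\eta)^*$ with $\xi\in H_i$ and $\eta\in H_j$. The operator $\ell(\xi)\Pi_l\ell(\eta)^*$ maps $H_{l+j}$ into $H_{l+i}$ and vanishes on the other levels. By \eqref{eq:Lambda}, its coefficient in $\Theta_z(x)$ is
\[
(1-z^2)\sum_{n\le l}z^{l+i-n}z^{l+j-n}=z^{i+j},
\]
which does not depend on $l$. So $\Theta_z(x)=z^{i+j}x$. By \eqref{eq:wick}, $\Theta_z=z^\Delta$ on $\Pol$, and \eqref{eq:type} follows from \eqref{eq:ratio}.

(d) \emph{The constant.} Let $a:=|q|$. From $1-a^m\ge ma^{m-1}(1-a)$ we get
\[
\log C_q=\sum_{m=1}^\infty\frac1m\,\frac{a^m}{1-a^m}\le\frac{\pi^2}6\,\frac a{1-a}.
\]
Also $\sum_{k\ge1}ka^{k(k-1)/2}\le\sum_{k\ge1}ka^{k-1}=(1-a)^{-2}\le e^{2a/(1-a)}$. This proves \eqref{eq:Kq}.
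\end{proof}

\section{Heat smoothing and approximation in $L_p$}

\subsection*{Decay on the tail spaces}
We now combine the two preceding sections. The constant $K$ enters the rate only through its logarithm, which accounts for the factor $1-|q|$ in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:HS}
Let $(P_t)$ be of type $(K,N)$, let $1<p<\infty$, and put
\[
\gamma:=\frac{p-1}{2p^2\log(2^{N+1}K)} .
\]
Then, for all $d\ge1$, $x\in\T^d_p$ and $t\ge0$,
\[
\|P_tx\|_p\le e^{-\gamma dt}\|x\|_p .
\]
If in addition $x\in\Dom_p(\Delta)$, then $\|\Delta x\|_p\ge\gamma d\|x\|_p$.
\end{theorem}

\begin{proof}
Since $\Pol$ is dense in $L_p$, the map $z\mapsto z^\Delta x$ is a locally uniform limit of $L_p$-valued polynomials, hence holomorphic in the unit disc. For $y\in\M_k$ we have $\tau((z^\Delta x)y)=z^k\tau(xy)$, and this vanishes if $k<d$. So the Taylor coefficients of order less than $d$ annihilate $\Pol$ and are zero. It follows that
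\[
F(z):=z^{-d}(1-z)^{-N}z^\Delta x
\]
is holomorphic in the unit disc.

Let $t>0$ and $r:=e^{-t/2}$. On the circle $|z|=r$, the $L_p$-version of \eqref{eq:type} gives $\|F(z)\|_p\le Kr^{-d}(1-r)^{-N}\|x\|_p$. By the maximum principle the same bound holds at $z=r^2=e^{-t}$, that is,
\[
\|P_tx\|_p\le K(1+r)^Nr^d\|x\|_p\le2^NKe^{-dt/2}\|x\|_p .
\]
Hence $\|P_sx\|_p\le\frac12\|x\|_p$ on $\T^d_p$ for $s:=(2/d)\log(2^{N+1}K)$. Theorem~\ref{thm:upgrade} with $X=\T_p^d$ yields both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Theorem~\ref{thm:HS} and Proposition~\ref{prop:median}, because $2(N+1)\log2\le3N$. Part (i) is the case $N=1$. For (iii) we use Proposition~\ref{prop:q} and observe that, by \eqref{eq:Kq},
\[
2\log(4K_q)\le3+\frac{11|q|}{1-|q|}\le\frac{11}{1-|q|}.\qedhere
\]
\end{proof}

\begin{remark}
With a different absolute constant, part (i) can also be obtained by combining Theorem~\ref{thm:upgrade}(ii) with Zhang's inequality \eqref{GEN} for free groups \cite{Zha}.
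\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Sufficiency is contained in Theorem~\ref{thm:main}. For necessity we use \cite[Theorems 1.1 and 1.2]{HI}: given $1<p<2$ and $\varepsilon>0$, there are $d$, $n$ and a nonzero function $f$ in the $d$-th tail space of $\{-1,1\}^n$ such that
\[
\|P_{1/d}f-f\|_p<\varepsilon\|f\|_p ,
\]
and the same is true on the Gaussian space. This excludes \eqref{HS} for the family of all cubes and for $q=1$.

A clique of size $n$ in $G$ generates a subgroup $\mathbb Z_2^n$ of $W_G$ on which the word length is the Hamming weight. Hence $L_p(\{-1,1\}^n)$ embeds isometrically into the $L_p$-space of $W_G$, and the embedding preserves the semigroup and the tail spaces. This proves (i).

For $q=-1$, let $s_1,\ldots,s_{2n}$ be the anticommuting self-adjoint unitary generators. The elements $\mathrm i\,s_{2j-1}s_{2j}$ commute and are independent symmetric signs, and a product of $k$ distinct ones is a Wick word of degree $2k$. So the cube embeds with all degrees doubled, and \eqref{HS} fails again.
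\end{proof}

\subsection*{Approximation by polynomials}
Let $\Pol_p^d$ be the closure of $\M_0+\cdots+\M_d$ in $L_p$ and let
\[
E_d(x)_p:=\inf\{\|x-y\|_p:y\in\Pol_p^{d-1}\}\qquad\text{for }d\ge1.
\]
For $0<\theta<1$ and $1\le r\le\infty$, we define the Besov space $\mathbb B^{2\theta}_{p,r}:=(L_p,\Dom_p(\Delta))_{\theta,r}$ by real interpolation, where the domain carries the graph norm.

\begin{theorem}\label{thm:approx}
Let $(P_t)$ be of type $(K,N)$, let $1<p<\infty$ and $d\ge1$, and let $\gamma$ be as in Theorem~\ref{thm:HS}.
\begin{enumerate}
\item[(i)] If $x\in\Dom_p(\Delta)$, then $E_d(x)_p\le(\gamma d)^{-1}\|\Delta x\|_p$.
\item[(ii)] If $x\in\Pol_p^d$, then $x\in\Dom_p(\Delta)$ and $\|\Delta x\|_p\le6^{N+1}Kd\,\|x\|_p$.
\item[(iii)] The norm of $\mathbb B_{p,r}^{2\theta}$ is equivalent to
\[
\|x\|_p+\big\|\big(2^{j\theta}E_{2^j}(x)_p\big)_{j\ge0}\big\|_{\ell_r},
\]
with constants depending only on $(p,\theta,r,K,N)$.
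\end{enumerate}
\end{theorem}

\begin{proof}
(i) The annihilator of $\Pol_p^{d-1}$ in $L_{p'}$ is $\T_{p'}^d$, and $\gamma$ does not change when $p$ is replaced by $p'$. For $y\in\T^d_{p'}$, Theorem~\ref{thm:HS} shows that $P_ty\to0$ and that
\[
|\tau(xy)|=\Big|\int_0^\infty\tau\big((\Delta x)P_ty\big)\,dt\Big|\le\frac{\|\Delta x\|_p\|y\|_{p'}}{\gamma d}.
\]
The assertion follows from the Hahn--Banach theorem.

(ii) As $\Delta$ is closed, we may assume that $x\in\M_0+\cdots+\M_d$. Let $\beta:=1-1/(2d)$. The function $z^{-d}(1-\beta^2/z)^{-N}z^\Delta x$ is holomorphic for $|z|>\beta^2$ and bounded at infinity. On $|z|=\beta$ we have $|1-\beta^2/z|=|1-z|$, so the maximum principle gives
\[
\|z^\Delta x\|_p\le K\Big(\frac{|z|}\beta\Big)^d\Big(\frac{|1-\beta^2/z|}{1-\beta}\Big)^N\|x\|_p\qquad\text{for }|z|\ge\beta.
\]
On the circle $|z-1|=1-\beta$ one has $|z|\ge\beta\ge1/2$ and
\[
\Big(\frac{|z|}\beta\Big)^d\le\Big(\frac{2d+1}{2d-1}\Big)^d\le3,\qquad
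\Big|1-\frac{\beta^2}z\Big|\le\frac{|z-1|+1-\beta^2}\beta\le6(1-\beta).
\]
Since $\Delta x$ is the derivative of $z^\Delta x$ at $z=1$, Cauchy's estimate yields $\|\Delta x\|_p\le2d\cdot3\cdot6^NK\|x\|_p$.

(iii) The spaces $\Pol_p^d$ increase and have dense union, and (i) and (ii) are Jackson and Bernstein inequalities of order one for the couple $(L_p,\Dom_p(\Delta))$. In this situation the interpolation space with parameters $(\theta,r)$ equals the approximation space with the same parameters, with constants controlled by those in (i) and (ii); see \cite[Chapter 7]{DL}.
\end{proof}

\section{Further extensions}

Theorems~\ref{thm:HS} and~\ref{thm:approx} apply whenever \eqref{eq:type} is available. For example, let $\M$ be a reduced free product of von Neumann algebras with faithful normal tracial states, and let $\M_k$ be spanned by the reduced words of length $k$. By \cite{HM}, the completely bounded norm of $z^\Delta$ is at most $|1-z|/(1-|z|)$. So the semigroup is of type $(1,1)$, and the estimate of Theorem~\ref{thm:main}(i) holds there as well.

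Two questions are not answered here. First, we do not know whether the order $(p-1)/p^2$ of the rate is optimal as $p\to1$ or $p\to\infty$. Second, for $p<2$ Corollary~\ref{cor:dichotomy} shows that the dimension $N$ cannot be removed from Theorem~\ref{thm:main}(ii) and that $q=-1$ has to be excluded in (iii). For $p>2$ our method does not decide either point. A positive answer to either would contain the conjecture of Mendel and Naor on the Hamming cube in that range.

\appendix
\section{Three elementary lemmas}

The first lemma was used in the proof of Proposition~\ref{prop:smooth}.

\begin{lemma}\label{lem:scalar}
For $1<p<\infty$ and $a,b\in\mathbb R$,
\[
\frac{4(p-1)}{p^2}\big(a\pw{p/2}-b\pw{p/2}\big)^2\le(a-b)\big(a\pw{p-1}-b\pw{p-1}\big)\le2\big(a\pw{p/2}-b\pw{p/2}\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $b\le a$. The first inequality is the Cauchy--Schwarz inequality
\[
\Big(\int_b^a|u|^{p/2-1}\,du\Big)^2\le(a-b)\int_b^a|u|^{p-2}\,du .
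\]
If $ab\ge0$, the second one holds even with the constant $1$, because $|a||b|^{p-1}+|b||a|^{p-1}\ge2|ab|^{p/2}$. If $ab<0$, then
\[
(|a|+|b|)(|a|^{p-1}+|b|^{p-1})\le2(|a|^p+|b|^p)\le2\big(|a|^{p/2}+|b|^{p/2}\big)^2 .\qedhere
\]
\end{proof}

The other two lemmas are the identities behind Section~\ref{sec:complex}.

\begin{lemma}\label{lem:lattice}
Let $\mathcal L$ be a finite distributive lattice with rank function $|\cdot|$ and greatest element $v$, and let $c(u)$ be the number of lower covers of $u$. Then
\[
\sum_{u\in\mathcal L}r^{|v|-|u|}(1-r)^{c(u)}=1\qquad\text{for all }r\in\mathbb C.
\]
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\mathcal L$ is the lattice of order ideals of a partially ordered set with $|v|$ elements. Here $|u|$ is the cardinality of the ideal $u$, and $c(u)$ is the number of its maximal elements. Let $0<r<1$ and mark each element independently with probability $1-r$. The marked elements generate $u$ if and only if all maximal elements of $u$ are marked and no element outside $u$ is marked. This has probability $r^{|v|-|u|}(1-r)^{c(u)}$. So the identity holds for $0<r<1$, and hence for all $r$, both sides being polynomials.
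\end{proof}

For $\dim H=1$, the last lemma reduces to the classical alternating sum formula for Gaussian binomial coefficients.

\begin{lemma}\label{lem:euler}
With the notation of the proof of Proposition~\ref{prop:q}, one has on $H_m$, $m\ge1$,
\[
\sum_{k=0}^mc_k\,U_{m-k,k}(1\otimes R_k)U_{m-k,k}^*=0
\quad\text{and}\quad
\sum_{k=0}^mc_k\,U_{k,m-k}(R_k\otimes1)U_{k,m-k}^*=0 .
\]
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\ldots,m\}$ we have $\iota(J)+|J|(|J|-1)/2=\sum_{a\in J}(m-a)$. By \eqref{eq:adjoint}, the first sum therefore maps $e_1\otimes\cdots\otimes e_m$ to
\[
\sum_{J\subseteq\{1,\ldots,m\}}(-1)^{|J|}\,q^{\sum_{a\in J}(m-a)}\,e_{J^c}\otimes R_{|J|}e_J .
\]
If $m\notin J$, then $J$ and $J\cup\{m\}$ give the same power of $q$ and the same tensor, since in both cases $e_m$ stands between the increasing and the decreasing part. Their signs are opposite, so the sum vanishes.

Finally, $R_mU_{m-k,k}=U_{k,m-k}S$ with the unitary operator $S(\xi\otimes\eta):=R_k\eta\otimes R_{m-k}\xi$, and $S(1\otimes R_k)S^*=R_k\otimes1$. So conjugation by $R_m$ turns the first identity into the second.
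\end{proof}

\begin{thebibliography}{99}

\bibitem{Avs} S. Avsec, Strong solidity of the $q$-Gaussian algebras for all $-1<q<1$. Preprint (2011).

\bibitem{BC} H.-J. Bandelt and V. Chepoi, Metric graph theory and geometry: a survey. \emph{Contemp. Math.} \textbf{453} (2008).

\bibitem{Boz} M. Bo\.zejko, Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup ($-1<q<1$). \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{2} (1999).

\bibitem{BF} M. Bo\.zejko and G. Fendler, Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group. \emph{Boll. Un. Mat. Ital. A (6)} \textbf{3} (1984).

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, $q$-Gaussian processes: non-commutative and classical aspects. \emph{Comm. Math. Phys.} \textbf{185} (1997).

\bibitem{BS} M. Bo\.zejko and R. Speicher, An example of a generalized Brownian motion. \emph{Comm. Math. Phys.} \textbf{137} (1991).

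\bibitem{Cor} B. Cortooms, Almost linear heat smoothing on the Hamming cube for exponents at least two. Preprint (2026), as cited in \cite{HI}.

\bibitem{Dav} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}. Princeton Univ. Press, 2008.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}. Springer, 1993.

\bibitem{EI1} A. Eskenazis and P. Ivanisvili, Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields} \textbf{178} (2020).

\bibitem{EI2} A. Eskenazis and P. Ivanisvili, Sharp growth of the Ornstein--Uhlenbeck operator on Gaussian tail spaces. \emph{Israel J. Math.} \textbf{253} (2023).

\bibitem{GH} E. Guentner and N. Higson, Weak amenability of CAT(0)-cubical groups. \emph{Geom. Dedicata} \textbf{148} (2010).

\bibitem{HM} U. Haagerup and S. M\"oller, Radial multipliers on reduced free products of operator algebras. \emph{J. Funct. Anal.} \textbf{263} (2012).

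\bibitem{HSS} U. Haagerup, T. Steenstrup and R. Szwarc, Schur multipliers and spherical functions on homogeneous trees. \emph{Internat. J. Math.} \textbf{21} (2010).

\bibitem{HI} S. Heilman and P. Ivanisvili, A counterexample to Mendel--Naor heat smoothing for $1<p<2$. arXiv:2612.36345 (2026).

\bibitem{HMO} S. Heilman, E. Mossel and K. Oleszkiewicz, Strong contraction and influences in tail spaces. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017).

\bibitem{MN} M. Mendel and A. Naor, Nonlinear spectral calculus and super-expanders. \emph{Publ. Math. IH\'ES} \textbf{119} (2014).

\bibitem{Miz} N. Mizuta, A Bo\.zejko--Picardello type inequality for finite-dimensional CAT(0) cube complexes. \emph{J. Funct. Anal.} \textbf{254} (2008).

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. 2. North-Holland, 2003.

\bibitem{PS} T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups. \emph{Acta Math.} \textbf{157} (1986).

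\bibitem{Var} N. Th. Varopoulos, Hardy--Littlewood theory for semigroups. \emph{J. Funct. Anal.} \textbf{63} (1985).

\bibitem{Ver} I. Vergara, Radial Schur multipliers on some generalisations of trees. \emph{Studia Math.} \textbf{249} (2019).

\bibitem{Was} M. Wasilewski, A simple proof of the complete metric approximation property for $q$-Gaussian algebras. \emph{Colloq. Math.} \textbf{163} (2021).

\bibitem{Zha} H. Zhang, Heat-smoothing for holomorphic subalgebras of free group von Neumann algebras. arXiv preprint (2022).

\end{thebibliography}

\end{document}
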